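\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The number of representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matroid is {\em representable} if its independent sets are the linearly
independent sets of columns of a matrix over some field. Nelson proved that,
for $n\ge12$, there are at most $2^{n^3/4}$ representable matroids on $n$
labelled elements.

We show that the constant $1/4$ is correct: the number of these matroids is
$2^{n^3/4-\Theta(n^2\log n)}$. The same formula holds for the matroids
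representable over the reals, or over any given algebraically closed field.
We also find the asymptotics of the logarithm of their number in every rank
from $3$ to $n-3$, and deduce several properties of a typical representable
matroid.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about counting the following objects.

\begin{defn}
{\rm A matroid of rank $r$ on $[n]=\{1,\dots,n\}$ is} representable over a
field $K$ {\rm if there are vectors $v_1,\dots,v_n\in K^r$ such that the bases
of the matroid are exactly the index sets of the bases of $K^r$ among these
vectors. It is} representable {\rm if this holds for some field. An
$r$-element set that is not a basis is a} nonbasis.
\end{defn}

Let $m(n)$ be the number of representable matroids on $[n]$, and let $m(n,r)$
be the number of those of rank $r$. We write $m_K(n)$ and $m_K(n,r)$ when the
field $K$ is prescribed. Throughout, $\log$ is the binary logarithm.

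By a theorem of Knuth \cite{Knu}, the number of all matroids on $[n]$ is doubly
exponential in $n$. Representable matroids are much rarer. Alon \cite{Alo} used
the Milnor--Thom theorem to obtain bounds which give $m_\R(n)\le2^{O(n^3)}$. The
bound of R\'onyai, Babai and Ganapathy \cite{RBG} on zero patterns of
polynomials gives the same estimate over any one field. Nelson \cite{Nel}
handled all fields at once and proved that
$$
m(n)\le 2^{n^3/4}\qquad\text{for } n\ge12 .
$$
This confirmed the conjecture, stated in \cite{MNWW}, that almost all matroids
are non-representable.

The constant $1/4$ has a simple interpretation. Put
$$
N=\binom nr,\qquad D=(r-1)(n-r-1).
$$
Up to a change of basis and scaling, $n$ vectors in $K^r$ depend on $D$
parameters, and each nonbasis imposes one equation on them. If $D$ nonbases
could be chosen more or less freely, then $m(n,r)$ would be about $\binom ND$.
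For $r=\lfloor n/2\rfloor$ this is $2^{(1/4+o(1))n^3}$. Conjectures on typical
representable matroids along these lines were put forward in \cite{Nel}. A count
of parameters, however, does not guarantee that the equations have a
nondegenerate solution, or that different systems lead to different matroids.
To our knowledge, the following question has remained open.

\begin{prob}\label{pr}
Determine the asymptotics of $\log m(n)$. In particular, can the constant $1/4$
in Nelson's bound be improved?
\end{prob}

\subsection{The main results}

From now on $K$ is either $\R$ or an algebraically closed field of any
characteristic. Our first theorem solves Problem \ref{pr}. It also gives the
order of magnitude of the second term.

\begin{thm}\label{total}
There is an absolute constant $C$ such that for all $n\ge2$ and all such $K$,
$$
\frac{n^3}4-Cn^2\log n\ \le\ \log m_K(n)\ \le\ \log m(n)\ \le\
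\frac{n^3}4-\frac38\,n^2\log n+Cn^2 .
$$
\end{thm}

The next theorem says that on the logarithmic scale the count of parameters is
right in every rank.

\begin{thm}\label{ranks}
1. Fix $\eps>0$. If $\eps n\le r\le(1-\eps)n$, then both $\log m_K(n,r)$ and
$\log m(n,r)$ are equal to
$$
r(n-r)\log\binom nr+O_\eps(n^2\log n).
$$

2. As $n\to\infty$, both $\log m_K(n,r)$ and $\log m(n,r)$ are equal to
$(1+o(1))\log\binom ND$, uniformly for $3\le r\le n-3$.
\end{thm}

Our starting point is the way Alon and Kupavskii \cite{AK} count faithful unit
distance graphs. They bound the number of graphs by a number of zero patterns.
They then match this bound by a construction in which almost every coordinate is
used to satisfy one equation, chosen freely from a long list, while general
position excludes unwanted equations.

In \cite{AK} the points can be placed one at a time. For matroids this is not
enough. In rank $n/2$, the $j$-th point would be placed on at most $n/2$
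hyperplanes spanned by earlier points. There are fewer than $2^j$ of these, so
the exponent cannot exceed $(3/16+o(1))n^3$. To reach $1/4$, almost every
parameter must choose among $2^{n-o(n)}$ equations, and a typical equation then
involves a constant fraction of all the parameters.

We solve these equations simultaneously, by perturbing a sparse matrix. We use
minors that have exactly one zero row and one zero column before the
perturbation. In the lowest order, such a minor involves a single unknown, namely
the entry where these two lines meet. The value that it prescribes for this entry
is a rational function whose denominator identifies the minor.

\vspace{0.3cm}
\noindent\textbf{Remark.}
The new part of both theorems is the lower bound when $r$ is proportional to
$n$. The upper bounds come from the argument of Nelson \cite{Nel}, which builds
on \cite{RBG}; we include it in order to keep track of the error terms. For ranks
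that are small compared with $n$, estimates of the kind given in part 2 of
Theorem \ref{ranks} go back to Alon \cite{Alo}. Perturbing a degenerate
configuration is a familiar way to produce many patterns, see for instance the
work of Sauermann \cite{Sau} on graphs defined by polynomials of bounded degree.
We also use two classical facts, both proved below in the form we need. One is
the theorem of Frobenius \cite{Fro} on irreducible determinants. The other is the
estimate of Erd\H os and R\'enyi \cite{ER} for matchings in random bipartite
graphs.

\subsection{More on typical representable matroids}

Since the bounds in Theorem \ref{total} are close, they give information about
almost all members of the class. Below, ``almost all'' means a proportion tending
to $1$, and it may refer either to the representable matroids on $[n]$ or to
those representable over $K$.

\begin{cor}\label{typical}
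There is an absolute constant $C'$ such that the following hold.

1. Almost all of these matroids have rank within $C'\sqrt{n\log n}$ of $n/2$.

2. Almost all of them have at least $n^2/4-C'n\log n$ nonbases.

3. Almost none of them is representable over a field with at most $2^n/n^{C'}$
elements.

4. Let $K$ be algebraically closed. For almost all matroids $M$ on $[n]$
representable over $K$, and for every basis of $M$, the representations of $M$ in
which this basis is the identity matrix form a set of dimension at most
$C'n\log n$.
\end{cor}

Thus a typical representable matroid uses up all but $O(n\log n)$ of the roughly
$n^2/4$ available degrees of freedom.

\section{Proofs}

Duality preserves representability over each field, so we may assume that
$r\le n/2$. Put $s=n-r$.

We use the standard description of a representation by an $r\times s$ matrix $A$
(see \cite{Oxl}). A \emph{square} is a pair $(I,J)$ with $I\subseteq[r]$,
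$J\subseteq[s]$ and $|I|=|J|$. There are $N$ squares, including the empty one.
The square $(I,J)$ corresponds to the $r$-set of columns of $[\mathrm{Id}_r\,|\,A]$
that consists of the unit vectors indexed by $[r]\setminus I$ and the columns of
$A$ indexed by $J$. This set is a basis if and only if $\det A[I,J]\ne0$. Hence
two matrices give the same matroid exactly when the same minors vanish in both.

\subsection{Proof of Theorem \ref{total}}

\textbf{1. The upper bound.} The \emph{zero pattern} of polynomials
$f_1,\dots,f_N$ at a point $x$ records which of the values $f_j(x)$ are zero.

\begin{lem}[cf. P. Nelson \cite{Nel}]\label{patterns}
Let $f_1,\dots,f_N\in\Z[x_1,\dots,x_D]$ have degree at most $\delta$. Suppose
that in each of them the absolute values of the coefficients sum to at most
$L$, where $L\ge1$. Then the total number of their zero patterns, over all
fields, is at most
$$
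\binom{N\delta+D}{D}\bigl(2+N\log(2L)\bigr).
$$
\end{lem}

\begin{proof}
Let $S_1,\dots,S_k$ be the distinct sets of the form $\{j:f_j(x)\ne0\}$, and let
$x^{(a)}$ be a point, over some field, that gives $S_a$. Put
$g_a=\prod_{j\in S_a}f_j$. Then $g_a(x^{(b)})\ne0$ if and only if
$S_a\subseteq S_b$.

The $2^k$ subset sums of $g_1,\dots,g_k$ are distinct. Indeed, otherwise some
nonempty sum $\sum\pm g_a$ is zero. Take an index $b$ in this sum with $|S_b|$
minimal. Evaluating at $x^{(b)}$ gives $g_b(x^{(b)})=0$, which is false.

A subset sum is an integer polynomial of degree at most $N\delta$, whose
coefficients are at most $kL^N\le(2L)^N$ in absolute value. There are
$\Lambda=\binom{N\delta+D}{D}$ monomials of degree at most $N\delta$. Thus
$2^k\le(3(2L)^N)^\Lambda$, and the lemma follows.
\end{proof}

Let $3\le r\le n/2$, and consider a representable matroid of rank $r$. Choose a
basis, in at most $N$ ways, and let $A$ be the corresponding matrix. Choose the
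set of nonzero positions of $A$, in at most $2^{rs}$ ways, and view it as a
subgraph of $K_{r,s}$. Fix a maximal forest in this graph. By scaling rows and
columns we can make all entries on the forest equal to $1$. The number of other
nonzero entries is the dimension of the cycle space of the graph, which is at
most $(r-1)(s-1)=D$.

The matroid is now determined by the zero pattern of the $N$ minors, viewed as
polynomials in these entries. Apply Lemma \ref{patterns} with $\delta=r$ and
$L=r!$. Since $2rn/9\le D\le Nr$, we have
$\binom{Nr+D}{D}\le(2eNr/D)^D\le(9eN/n)^D$. Therefore
\begin{equation}\label{upper}
\log m(n,r)\le D\log(N/n)+O(rn).
\end{equation}
There are only $2^{O(n\log n)}$ matroids of rank at most $2$. As $D\le n^2/4$ and
$N\le 2^n/\sqrt n$, summing \eqref{upper} over $r$ gives the upper bound of the
theorem.

\vspace{0.3cm}
\noindent\textbf{2. The lower bound.} We first reduce the problem to a
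combinatorial one.

\begin{defn}
{\rm A bipartite graph with two parts of the same size $k\ge2$ is} elementary
{\rm if it is connected, and deleting any one vertex from each part leaves a
graph with a perfect matching.}
\end{defn}

A subset $H$ of $[r]\times[s]$ will be treated both as a set of matrix positions
and as a bipartite graph. Its induced subgraph on $I$ and $J$ is denoted by
$H[I,J]$.

\begin{defn}
{\rm Let $H,F,P$ be pairwise disjoint subsets of $[r]\times[s]$, and let
$\pi=(i,l)\in P$. A square $(I,J)$ with $i\in I$ and $l\in J$ is} adapted to
$\pi$ {\rm if

\noindent{\bf (a)} neither $\{i\}\times J$ nor $I\times\{l\}$ contains a position
of $H$;

\noindent{\bf (b)} each of $\{i\}\times J$ and $I\times\{l\}$ contains exactly
one position of $F$;

\noindent{\bf (c)} the graph $H[I\setminus\{i\},J\setminus\{l\}]$ is elementary.

\noindent The set of all squares adapted to $\pi$ is denoted by $\Sigma_\pi$.}
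\end{defn}

The main step is to show that one vanishing minor can be chosen from each
$\Sigma_\pi$, independently for all $\pi$.

\begin{prop}\label{main}
Suppose that $B_\pi\in\Sigma_\pi$ is given for every $\pi\in P$. Then there is an
$r\times s$ matrix over $K$ such that, for every $\pi\in P$, the only square in
$\Sigma_\pi$ whose minor vanishes is $B_\pi$. Consequently,
$$
m_K(n,r)\ge\prod_{\pi\in P}|\Sigma_\pi| .
$$
\end{prop}

\begin{proof}
Take variables $x_e$ for $e\in H$, variables $y_\pi$ for $\pi\in P$, and one more
variable $t$. Let $X$ be the matrix with entries $x_e$ on $H$, let $E$ be the
matrix with entries $1$ on $F$, and let $Y$ be the matrix with entries $y_\pi$ on
$P$. All their other entries are zero. Put
$$
A=X+tE+t^2Y .
$$

\emph{The lowest order term of a minor.} Let $\pi=(i,l)\in P$ and
$B=(I,J)\in\Sigma_\pi$. Let $(i,j)$ and $(h,l)$ be the two positions given by
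(b). As $\pi\notin F$, we have $j\ne l$ and $h\ne i$. Write $X_B$ and $A_B$ for
the submatrices of $X$ and $A$ with rows $I\setminus\{i\}$ and columns
$J\setminus\{l\}$. Let $u$ be row $i$ of $A$ restricted to $J\setminus\{l\}$, and
let $w$ be column $l$ of $A$ restricted to $I\setminus\{i\}$. Expansion along row
$i$ and column $l$ gives
$$
\det A[I,J]=\pm\bigl(t^2y_\pi\det A_B-u\,(\adj A_B)\,w\bigr).
$$
By (a) and (b), modulo $t^2$ the vector $u$ is $t$ times the unit vector with
index $j$, and $w$ is $t$ times the unit vector with index $h$. Also, $A_B=X_B$
modulo $t$. Hence $\det A[I,J]=\pm t^2q_{\pi,B}$, where $q_{\pi,B}$ is a
polynomial in $x,y,t$ with
\begin{equation}\label{lead}
q_{\pi,B}\big|_{t=0}=y_\pi\Delta_B-\Gamma_B,\qquad
\Delta_B=\det X_B,\quad \Gamma_B=(\adj X_B)_{j,h}.
\end{equation}

\emph{Different squares prescribe different values.} We claim that the rational
functions $\varphi_B=\Gamma_B/\Delta_B$, for $B\in\Sigma_\pi$, are well defined
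and pairwise distinct.

Let $G=H[I\setminus\{i\},J\setminus\{l\}]$. The monomials of $\Delta_B$
correspond to the perfect matchings of $G$, and those of $\Gamma_B$ to the
perfect matchings of $G$ with row $h$ and column $j$ deleted. All coefficients
are $\pm1$. By (c), $\Gamma_B\ne0$. Also by (c), every edge of $G$ lies in a
perfect matching, so the variables occurring in $\Delta_B$ are exactly the $x_e$
with $e\in G$.

The polynomial $\Delta_B$ is irreducible over $K$. Indeed, suppose that
$\Delta_B=\Delta'\Delta''$. For each vertex of $G$, the polynomial $\Delta_B$ has
degree one in the group of variables incident with that vertex. So these
variables occur in exactly one of the two factors, and we assign the vertex to
that factor. The two ends of an edge are assigned to the same factor. Since $G$
is connected, one of the factors is constant.

As $\deg\Gamma_B<\deg\Delta_B$, the fraction $\Gamma_B/\Delta_B$ is in lowest
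terms. Thus $\varphi_B$ determines the variables of $\Delta_B$. These determine
$G$, and together with $\pi$ they determine $B$. This proves the claim.

The field $K$ is infinite, so we may give the $x_e$ values in $K$ such that, for
every $\pi$, the numbers $\Delta_B$ with $B\in\Sigma_\pi$ are nonzero and the
numbers $\varphi_B$ with $B\in\Sigma_\pi$ are distinct. We fix these values.

\emph{Solving the equations.} Consider the system
\begin{equation}\label{system}
q_{\pi,B_\pi}(y,t)=0\qquad(\pi\in P)
\end{equation}
of $|P|$ equations in $|P|+1$ unknowns. By \eqref{lead}, the point $z$ given by
$t=0$ and $y_\pi=\varphi_{B_\pi}$ for all $\pi$ is a solution. The Jacobian matrix
at $z$ with respect to $y$ is diagonal, with nonzero entries $\Delta_{B_\pi}$.
Moreover,
\begin{equation}\label{other}
q_{\pi,B}(z)=\Delta_B(\varphi_{B_\pi}-\varphi_B)\ne0
\qquad\text{for all }\pi\in P,\ B\in\Sigma_\pi\setminus\{B_\pi\}.
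\end{equation}
It suffices to find a solution of \eqref{system} at which neither $t$ nor any of
the polynomials in \eqref{other} vanishes, since then $A$ is the required matrix.

If $K=\R$, the implicit function theorem gives such a solution for every
sufficiently small $t\ne0$. If $K$ is algebraically closed, then by the Jacobian
criterion the component of the solution set through $z$ is an irreducible curve,
smooth at $z$, whose tangent line at $z$ does not lie in the hyperplane $t=0$. So
$t$ is not identically zero on this curve. By \eqref{other}, neither is any of
the other polynomials that we have to avoid. Hence all but finitely many points
of the curve will do.

Finally, different choices of $(B_\pi)_{\pi\in P}$ give different sets of
vanishing minors, and therefore different matroids.
\end{proof}

It remains to find $H,F,P$ such that $P$ contains almost all positions and every
$\Sigma_\pi$ contains a polynomial fraction of all squares.

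\begin{lem}\label{random}
Fix $0<\eps\le1/3$. If $n$ is large and $\eps n\le r\le n/2$, then there are
pairwise disjoint $H,F,P\subseteq[r]\times[s]$ such that
$$
|P|\ge rs-O_\eps(n\log n)\qquad\text{and}\qquad
|\Sigma_\pi|\ge N\,n^{-O_\eps(1)}\ \text{ for all }\pi\in P.
$$
\end{lem}

\begin{proof}
Let $\kappa$ maximize $\binom r\kappa\binom s\kappa$. These products sum to $N$,
so the maximum is at least $N/(n+1)$. Comparing consecutive products shows that
$\kappa=rs/n+O(1)$. In particular, both $\kappa/r$ and $\kappa/s$ lie in
$[\eps/2,1-\eps/2]$. Put $k=\kappa-1$ and $p=20(\ln n)/k$, so that
$20\ln n\le pn=O_\eps(\log n)$. Include each position in $H$ independently with
probability $p$.

We first check that a random bipartite graph $G$ with parts of size $k$ and edge
probability $p$ is elementary with probability at least $1-4n^{-8}$. Call $a$
rows and $k-a$ columns, where $1\le a\le k-1$, an \emph{empty rectangle} if there
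is no edge between them. The probability that an empty rectangle exists is at
most
$$
2\sum_{1\le a\le k/2}\binom ka^2(1-p)^{a(k-a)}
\le2\sum_{a\ge1}\bigl(k^2e^{-pk/2}\bigr)^a\le4n^{-8}.
$$
Suppose that there is none. By Hall's theorem, deleting any row and any column
leaves a graph with a perfect matching. As $G$ has an edge, it then has a perfect
matching itself, so each component has equally many rows and columns. If there
were two components, the rows of one of them and the columns outside it would
form an empty rectangle. Thus $G$ is elementary.

For $i,l\ge2$, call a square $(I,J)$ a \emph{candidate} for $(i,l)$ if
$|I|=|J|=\kappa$, $\{1,i\}\subseteq I$, $\{1,l\}\subseteq J$, and (a) holds. The
set of candidates depends only on row $i$ and column $l$ of $H$. Conditionally on
this row and column, the graph in (c) is distributed as $G$ for each candidate.
By Markov's inequality, the probability that more than half of the candidates for
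$(i,l)$ violate (c) is at most $8n^{-8}$. By Chernoff's bound, a given vertex of
$H$ has degree more than $2pn$ with probability at most $e^{-pn/3}\le n^{-6}$.
Hence we can fix $H$ with maximum degree at most $2pn$ such that, for all
$i,l\ge2$, at least half of the candidates for $(i,l)$ satisfy (c).

Let $F$ consist of the positions in the first row or the first column that are
not in $H$, and let
$$
P=\{(i,l):\ i,l\ge2\ \text{ and none of } (i,l),\ (i,1),\ (1,l)\text{ is in }H\}.
$$
The three sets are disjoint, and the bound on the degrees gives
$|P|\ge rs-O_\eps(n\log n)$.

Let $\pi=(i,l)\in P$. Every candidate for $\pi$ satisfies (b), the two positions
being $(i,1)$ and $(1,l)$. A square $(I,J)$ of size $\kappa$ is a candidate if and
only if $I$ contains the rows $1,i$ and avoids the neighbours of $l$ in $H$, and
$J$ contains the columns $1,l$ and avoids the neighbours of $i$. Since $\pi\in P$,
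these requirements concern distinct rows and columns, and there are at most
$4pn+4$ of them. For a uniformly random square of size $\kappa$, each requirement
holds with probability at least $\eps/4$, conditionally on the preceding ones.
Therefore
$$
|\Sigma_\pi|\ge\frac12\Bigl(\frac\eps4\Bigr)^{4pn+4}\frac N{n+1}
=N\,n^{-O_\eps(1)}.
$$
This completes the proof of the lemma.
\end{proof}

Since $\log N\le n$, Proposition \ref{main} and Lemma \ref{random} give
\begin{equation}\label{lower}
\log m_K(n,r)\ge rs\log N-O_\eps(n^2\log n)\qquad\text{for }\eps n\le r\le n/2 .
\end{equation}
For $r=\lfloor n/2\rfloor$ we have $rs\ge(n^2-1)/4$ and $\log N\ge n-\log(n+1)$.
This proves the lower bound of Theorem \ref{total} for large $n$, and the
remaining values of $n$ are covered by increasing $C$. \hfill$\Box$

\subsection{Proof of Theorem \ref{ranks}}

\textbf{1.} This follows from \eqref{upper} and \eqref{lower}.

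\vspace{0.2cm}
\noindent\textbf{2.} Let $3\le r\le n/2$. Since
$N\ge\max\{\binom n3,2^r\}$, we have $\log r=o(\log(N/n))$, uniformly in $r$. As
$D=\Theta(rn)$, the inequalities $(N/D)^D\le\binom ND\le(eN/D)^D$ show that
$$
\log\binom ND=(1+o(1))\,D\log(N/n).
$$
So the upper bound follows from \eqref{upper}. For each fixed $\eps>0$, the lower
bound in the range $r\ge\eps n$ follows from \eqref{lower}. It remains to prove
the lower bound with a relative error that tends to zero as $\lambda=n/r$ tends
to infinity, uniformly in $r$.

We apply Proposition \ref{main} again, this time with explicit $H,F,P$. Index the
rows by $\Z/r\Z$ and put $g=\lfloor\lambda/\log\lambda\rfloor$. For each
$a\in\Z/r\Z$ set aside $g$ columns of type $a$ and $g$ columns of type $a^*$. Call
the other $s-2rg=(1-o(1))n$ columns \emph{free}.
\begin{itemize}
\item A column of type $a$ has positions of $H$ in rows $a$ and $a+1$.
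\item A column of type $a^*$ has positions of $H$ in rows $a-1$ and $a+1$, and a
position of $F$ in row $a$.
\item A free column has a position of $F$ in row $0$, and positions of $P$ in all
other rows.
\end{itemize}
Let $\pi=(i,l)\in P$, and let $I$ be the set of all rows. Form $J$ by taking $l$,
one column of type $i^*$, and one column of each type $a\notin\{i-1,i\}$.
Conditions (a) and (b) are immediate. The graph in (c) is a cycle of length
$2(r-1)\ge4$, which is elementary. Thus $|\Sigma_\pi|\ge g^{r-1}$, and
$$
\log m_K(n,r)\ge(r-1)^2(s-2rg)\log g=(1-o(1))(r-1)^2n\log\lambda .
$$
On the other hand, $N/n\le\binom{n-1}{r-1}\le(2e\lambda)^{r-1}$, so
$D\log(N/n)\le(r-1)^2n\log(2e\lambda)$. The two estimates give the result.
\hfill$\Box$

\subsection{Proof of Corollary \ref{typical}}

By Theorem \ref{total}, it is enough to show in each case that the logarithm of
the number of exceptional matroids is at most $n^3/4-(C+1)n^2\log n$. We check
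that this holds for large $n$, if $C'$ is large enough.

\vspace{0.2cm}
\noindent\textbf{1.} If $|r-n/2|=\tau$, then $N\le2^ne^{-2\tau^2/n}$. By
\eqref{upper} and duality,
$$
\log m(n,r)\le n^3/4-\tau^2n/2+O(n^2).
$$
Sum this over all $r$ with $\tau>C'\sqrt{n\log n}$.

\vspace{0.2cm}
\noindent\textbf{2.} A matroid is determined by its rank and its nonbases. So
there are at most $(n+1)2^{(n+1)b}$ matroids with at most $b$ nonbases. Take
$b=n^2/4-C'n\log n$.

\vspace{0.2cm}
\noindent\textbf{3.} Choosing the field, a basis and the matrix $A$, we see that
at most $Q\cdot2^n\cdot Q^{n^2/4}$ matroids on $[n]$ are representable over
fields with at most $Q$ elements. Take $Q=2^n/n^{C'}$.

\vspace{0.2cm}
\noindent\textbf{4.} We use the following bound.

\begin{prop}[L. R\'onyai, L. Babai, M.K. Ganapathy \cite{RBG}]\label{rbg}
Over any given field, $N$ polynomials of degree at most $\delta$ in $\ell$
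variables have at most $\binom{N\delta+\ell}{\ell}$ zero patterns.
\end{prop}

Put $c=\lceil C'n\log n\rceil$ and fix the basis, in at most $2^n$ ways. The
matrices $A\in K^{r\times s}$ that give a particular matroid form a constructible
set. A generic affine subspace of codimension $c$ meets each of these finitely
many sets that has dimension at least $c$. Restrict the minors to this subspace
and apply Proposition \ref{rbg}. The number of exceptional matroids with the
given basis is at most $(n2^n+1)^{n^2/4-c}$, and the logarithm of this number is
at most $n^3/4-cn+n^2\log n$. \hfill$\Box$

\section{Additional Problems}

Theorem \ref{total} gives the order of the second term of $\log m(n)$, but not
its coefficient. The count of parameters suggests
$\log\binom ND=n^3/4-\frac58n^2\log n+O(n^2)$ for $r=\lfloor n/2\rfloor$, while
the upper bound has the coefficient $\frac38$.

\begin{prob}
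Does $(n^3/4-\log m(n))/(n^2\log n)$ tend to a limit, and is this limit $5/8$?
\end{prob}

We have not settled the finer conjectures of \cite{Nel} on typical representable
matroids. Proposition \ref{main} controls only the adapted minors, and Corollary
\ref{typical} bounds the number of nonbases only from below. A natural next step
is the following.

\begin{prob}
Fix $\eps>0$ and choose $\lfloor(1/4-\eps)n^2\rfloor$ subsets of $[n]$ of size
$\lfloor n/2\rfloor$ at random. Are they, with high probability, exactly the
nonbases of a representable matroid?
\end{prob}

Finally, our assumption on $K$ is needed when we pass from the solution of
\eqref{system} with $t=0$ to a solution with $t\ne0$. Over the rationals, the
curve that appears there need not have any further points.

\begin{prob}
Is it true that $\log m_{\mathbb Q}(n)=(1/4+o(1))n^3$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Alo} N. Alon, The number of polytopes, configurations and real matroids,
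\emph{Mathematika} 33 (1986), 62--71.

\bibitem{AK} N. Alon, A. Kupavskii, Two notions of unit distance graphs,
\emph{J. Combin. Theory Ser. A} 125 (2014), 1--17.

\bibitem{ER} P. Erd\H os, A. R\'enyi, On random matrices,
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1964), 455--461.

\bibitem{Fro} G. Frobenius, \"Uber zerlegbare Determinanten,
\emph{Sitzungsber. K\"onigl. Preuss. Akad. Wiss.} (1917), 274--277.

\bibitem{Knu} D.E. Knuth, The asymptotic number of geometries,
\emph{J. Combin. Theory Ser. A} 16 (1974), 398--400.

\bibitem{MNWW} D. Mayhew, M. Newman, D. Welsh, G. Whittle, On the asymptotic
proportion of connected matroids, \emph{European J. Combin.} 32 (2011), 882--890.

\bibitem{Nel} P. Nelson, Almost all matroids are nonrepresentable,
\emph{Bull. Lond. Math. Soc.} 50 (2018), 245--248.

\bibitem{Oxl} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University
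Press, 2011.

\bibitem{RBG} L. R\'onyai, L. Babai, M.K. Ganapathy, On the number of
zero-patterns of a sequence of polynomials, \emph{J. Amer. Math. Soc.} 14 (2001),
717--735.

\bibitem{Sau} L. Sauermann, On the speed of algebraically defined graph classes,
\emph{Adv. Math.} 380 (2021), 107593.

\end{thebibliography}

\end{document}
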